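\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Eb}{\mathbb E}
\newcommand{\p}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\Cg}{\mathcal C}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Qg}{\mathcal Q}
\newcommand{\pe}{p_{\rm eff}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{The critical temperature of weakly diluted Ising and Potts
  ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the random-cluster model on $\Z^d$, with $q\geq1$, when a
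  small quenched random fraction $x$ of the bonds is removed or
  otherwise modified. We determine the critical point up to an error
  $o(x)$ whenever the transition of the pure model is continuous, and
  for every $q$ when $d=2$. For the Ising model this proves, in every
  dimension $d\geq2$, Harris's 1974 formula for the initial slope of the
  Curie temperature. For the planar Potts model with $q>4$ the slope is
  given by a different formula, which involves the latent heat. In the
  continuous case we also bound the averaged measure stochastically
  between two homogeneous ones, with an explicit error term.
\end{abstract}

\section{Introduction}

Consider the random-cluster model on $\Z^d$, $d\geq2$, with cluster weight
$q\geq1$ and edge parameters $\p=(p_e)$, $p_e\in[0,1]$. On a finite subgraph
$G$ it is the probability measure
\begin{equation}
  \label{eq:model}
  \phi^\xi_{G,\p}(\omega)=\frac1Z\,q^{k^\xi(\omega)}
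  \prod_{e\in G}p_e^{\omega_e}(1-p_e)^{1-\omega_e}\,.
\end{equation}
Here $\omega_e=1$ if $e$ is open and $\omega_e=0$ if it is closed, $\xi$ is a
partition of the boundary vertices, and $k^\xi$ counts the open clusters
once the vertices in each class of $\xi$ have been identified. We write
$\xi=0$ for the free and $\xi=1$ for the wired boundary condition, and
denote the infinite-volume limits by $\phi^0_\p$ and $\phi^1_\p$. For integer
$q\geq2$ and $p_e=1-e^{-\beta J_e}$, the Potts ferromagnet with couplings $J_e$
is spontaneously magnetized at inverse temperature $\beta$ exactly when
$\phi^1_\p$ has an infinite cluster. The Ising Hamiltonian
$-\sum J_{yz}\sigma_y\sigma_z$ corresponds to $q=2$ and $p_e=1-e^{-2\beta J_e}$.

Let $p_c\in(0,1)$ be the critical point of the pure model $p_e\equiv p$, and set
\begin{equation}
  \label{eq:h}
  h_0=\phi^0_{p_c}(\omega_e=1)\,,\qquad h_1=\phi^1_{p_c}(\omega_e=1)\,.
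\end{equation}
The difference $h_1-h_0\geq0$ is proportional to the latent heat. When it
vanishes we call the transition continuous and write $h_c$ for the
common value. This is the case for $q=2$ in every dimension (see
\cite{ads15} and the references there) and for $d=2$, $1\leq q\leq4$
\cite{dst17}. For $d=2$ and $q>4$ one has $h_0<h_1$ \cite{dghmt21}.

We take the $p_e$ to be independent with a common law $\nu$, denote the
average over them by $\Eb$, and put $\Phi^i_\nu=\Eb\,\phi^i_\p$. Our main concern
is the dilute law
\begin{equation}
  \label{eq:dilute}
  \nu=(1-x)\,\delta_p+x\,\mu\,,
\end{equation}
where $\mu$ is any probability measure on $[0,1]$. Thus each edge is a
defect with probability $x$, and the parameter of a defect is drawn
from $\mu$. Missing bonds correspond to $\mu=\delta_0$, and infinitely strong
bonds to $\mu=\delta_1$. The quenched critical point is
\begin{equation}
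  \label{eq:pc}
  p_c(x,\mu)=\inf\{p\,:\,\Phi^1_\nu(0\leftrightarrow\infty)>0\}\,.
\end{equation}
The volume is therefore sent to infinity first, and $x$ to zero afterwards.

The effect of one defect is described by the functions
\begin{equation}
  \label{eq:tau}
  W(a,h)=h\,\frac{a}{p_c}+(1-h)\,\frac{1-a}{1-p_c}\,,\qquad
  \tau(a,h)=\frac{a-p_c}{W(a,h)}\,,
\end{equation}
and by the average
\begin{equation}
  \label{eq:taubar}
  \bar\tau(a)=\frac1{h_1-h_0}\int_{h_0}^{h_1}\tau(a,h)\,dh\,,
\end{equation}
which is to be read as $\tau(a,h_c)$ when $h_0=h_1$. Our main result is as
follows.

\begin{theorem}
  \label{thm:1}
  Suppose that $h_0=h_1$, or that $d=2$. Then, as $x\to0$ and uniformly
  in $\mu$,
  \begin{equation}
    \label{eq:main}
    p_c(x,\mu)=p_c-x\int\bar\tau\,d\mu+o(x)\,.
  \end{equation}
\end{theorem}

\begin{corollary}
  \label{cor:1}
  Let $J_e=0$ with probability $x$ and $J_e=1$ otherwise, and let
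  $\beta_c(x)$ be the critical inverse temperature. For the Ising model in
  any dimension $d\geq2$,
  \begin{equation}
    \label{eq:harris}
    \beta_c(x)=\beta_c+\frac{\tanh\beta_c}{1-\En\tanh\beta_c}\,x+o(x)\,,
  \end{equation}
  where $\beta_c=\beta_c(0)$ and $\En$ is the nearest-neighbor spin correlation
  of the pure critical model. For the Potts model on $\Z^2$,
  \begin{equation}
    \label{eq:potts}
    \beta_c(x)=\ln(1+\sqrt q)+\frac{2\sqrt q}{1+\sqrt q}\,\gamma_q\,x+o(x)\,,
  \end{equation}
  where $\gamma_q=1$ for $q\leq4$, and
  $\gamma_q=\artanh(h_1-h_0)/(h_1-h_0)>1$ for $q>4$.
\end{corollary}

For continuous transitions we prove more. Let $\Lambda_k=[-k,k]^d$. The base
point of an edge $e$ is its endpoint with the smaller coordinate sum,
and $\Lambda_k(e)$ is the translate of $\Lambda_k$ centered there. Set $\Delta_0=1$ and,
for $k,K\geq1$,
\begin{equation}
  \label{eq:Delta}
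  \Delta_k=\phi^1_{\Lambda_k(e),p_c}(\omega_e)-\phi^0_{\Lambda_k(e),p_c}(\omega_e)\,,\qquad
  \Sigma_K=\sum_{k=0}^{K-1}(k+1)^{d-1}\Delta_k\,,
\end{equation}
so that $\Delta_k$ decreases to $h_1-h_0$. For an arbitrary law $\nu$ on $[0,1]$
let
\begin{displaymath}
  m=\int|a-p_c|\,d\nu(a)\,,\qquad V=\int(a-p_c)^2\,d\nu(a)\,,
\end{displaymath}
and define the effective parameter $\pe$ by
\begin{equation}
  \label{eq:peff}
  \tau(\pe,h_c)=\int\tau(a,h_c)\,d\nu(a)\,.
\end{equation}

\begin{theorem}
  \label{thm:2}
  Suppose that $h_0=h_1$. There exist $c,C>0$, depending only on $d$ and
  $q$, such that for every $\nu$ and $K\geq1$ with $\eta:=\Delta_K+m\Sigma_K\leq c$ we
  have, in the sense of stochastic domination,
  \begin{equation}
    \label{eq:sandwich}
    \phi^0_{\pe-CV\eta}\leq\Phi^0_\nu\leq\Phi^1_\nu\leq\phi^1_{\pe+CV\eta}\,.
  \end{equation}
\end{theorem}

It follows that for a continuous transition the error in
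\eqref{eq:main} is $O(x^2\Sigma_K)$, with $K=\lceil x^{-1/d}\rceil$. For the planar
Ising model $\Delta_k\leq C/k$, by \cite{hs13} applied to an inscribed disc, and
the error is $O(x^{3/2})$. Theorem \ref{thm:2} also covers weak
disorder. For the Ising model with $J_e=1+\epsilon X_e$, where the $X_e$ are
i.i.d.\ and bounded, with mean $0$ and variance $1$, it shows that the
critical inverse temperature is
\begin{equation}
  \label{eq:weak}
  \beta_c+\En\beta_c^2\,\epsilon^2+o(\epsilon^2)\,.
\end{equation}

Formula \eqref{eq:harris} is due to Harris \cite{ha74}, who obtained it
from a formal expansion in powers of $x$. On the square lattice it gives
$-T_c^{-1}dT_c/dx=1.329\ldots$ at $x=0$. Non-rigorous derivations of the
planar slope were later given by Domany \cite{do78} for $q=2$, and by
Southern and Thorpe \cite{st79} for the Potts model (the case $\gamma_q=1$ of
\eqref{eq:potts}). Such arguments assume that the singularity of the
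diluted system can be located by perturbing the pure critical point.
This is delicate, since by the criterion in \cite{ha74} any positive
dilution should change the critical exponents of, for instance, the
three-dimensional Ising model. Exact computations are available for the
planar Ising model with periodically placed defects \cite{aff76}. For
independent defects, the published rigorous results known to us are
two-sided bounds \cite{be77,accn87} (see also \cite[\S\,9.1]{ghm01}),
which do not determine the slope.

Recent work deals with weak disorder in the plane. Av\'erous and Mahfouf
\cite{am25} prove crossing estimates for $1<q\leq4$ when the strength of
the disorder tends to zero as the system grows. Their centering
condition is the second-order expansion of $\pe=p_c$. The preprint
\cite{oa26} treats the scaling limit of interfaces in the weakly
disordered planar Ising model. The preprint \cite{rl26} studies, for
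$q>4$, the length scale of the rounding effect of Aizenman and Wehr
\cite{aw90}.

In the present work the defects may be arbitrarily strong, and in the
continuous case the dimension is arbitrary. No information on the pure
critical state is used there beyond $h_0=h_1$. We compare two derivatives
by a local modification, as was done for strict inequalities between
critical points in \cite{ag91,bgk93}, and show that in the dilute limit
their ratio can be computed exactly. A continuous deformation of the
environment is also used in \cite{am25}.

For $d=2$ and $q>4$ that ratio depends on the phase, and another argument
is needed. Here \eqref{eq:main} says that the free energies of the two
pure phases balance to first order in $x$, as in the heuristic picture of
Imry and Wortis \cite{iw79}. We work in a box of side of order $1/x$, the
scale on which a weak field overcomes a boundary condition in the work
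of Schonmann and Shlosman \cite{ss96}. In this box we replace the defects
by a uniform change of temperature, by means of a superexponential
estimate of the kind introduced in \cite{kov89}. The estimate rests on
Ahlfors' three-point condition \cite{ah63} for the interfaces, and on the
classical fact that arcs satisfying it are porous. We do not treat site
dilution, or discontinuous transitions in dimension $d\geq3$.

Section 2 collects the facts about \eqref{eq:model} that we need.
Sections 3 and 4 concern the dependence of the measure on one and on two
edge parameters. In \S\,5 we prove Theorem \ref{thm:2} and the
continuous case of Theorem \ref{thm:1}. In \S\,6 we study the pure planar
model with $q>4$, and in \S\,7 we finish the proofs of Theorem
\ref{thm:1} and Corollary \ref{cor:1}. The geometric estimate used in
\S\,6 is proved in Appendix \ref{app:A}.

\section{Preliminaries}

Distances and diameters are measured in the maximum norm. Unless stated
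otherwise, $c$ and $C$ denote positive constants depending only on $d$ and
$q$. We write $v=p_c(1-p_c)$.

\subsection{Monotonicity and finite energy}

The following facts can be found in \cite[Chapters 3--5]{gr06}. The
measure \eqref{eq:model} is positively associated, and it is
stochastically increasing in each $p_e$ and in $\xi$. Given the edges
outside a subgraph, the law inside is again of the form
\eqref{eq:model}, with the boundary condition induced from outside. In
particular, free measures increase with the graph and wired measures
decrease. The measures $\phi^0_p$ and $\phi^1_p$ both percolate for $p>p_c$, and
neither does for $p<p_c$.

Given all the other edges, $e$ is open with probability $p_e$ or
$p_e/(p_e+q(1-p_e))$. Hence there is $\kappa>0$ such that, if $p_e=p_c$,
\begin{equation}
  \label{eq:fe}
  \kappa\leq\phi^\xi_{G,\p}(\omega_e=1\mid\omega_f,\ f\neq e)\leq1-\kappa\,.
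\end{equation}
Suppose that giving prescribed states to $j$ prescribed edges of
parameter $p_c$ maps one event into another. By \eqref{eq:fe}, the
probability of the first is then at most $\kappa^{-j}$ times that of the
second. If the edges are only opened, this holds for $p_e\geq p_c$ too.

Note that $W(a,h)=1+(a-p_c)(h-p_c)/v$, whence $\partial_a\tau=W^{-2}$ and
$\partial_h\tau=-\tau^2/v$. For $a\in[0,1]$ and $h\in[\kappa,1-\kappa]$ we thus have
\begin{equation}
  \label{eq:taubounds}
  \kappa\leq W\leq C\,,\quad c\leq\partial_a\tau\leq C\,,\quad|\tau|\leq C|a-p_c|\,,\quad
  |\partial_h\tau|\leq C(a-p_c)^2\,.
\end{equation}
In particular, \eqref{eq:peff} has a unique solution, and
$|\pe-p_c|\leq Cm$.

\subsection{Planar duality}

Let $d=2$. An edge of the dual lattice is called dual-open if the edge it
crosses is closed. Duality exchanges free and wired boundary conditions,
and replaces each parameter $a$ by
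\begin{equation}
  \label{eq:dual}
  a^*=\frac{q(1-a)}{a+q(1-a)}\,,
\end{equation}
see \cite[\S\,6.1]{gr06}. The critical point is the self-dual point
$p_c=\sqrt q/(1+\sqrt q)$ \cite{bd12}, and so
\begin{equation}
  \label{eq:sum}
  h_0+h_1=1\,.
\end{equation}
For $q>4$ it is proved in \cite[Theorem 1.2]{dghmt21} that
$\phi^0_{p_c}\neq\phi^1_{p_c}$, so that $h_0<h_1$, and that
\begin{equation}
  \label{eq:exp}
  \phi^0_{p_c}(0\leftrightarrow\partial\Lambda_n)\leq e^{-cn}\qquad\forall n\geq1\,.
\end{equation}

\subsection{Large clusters}

Let $d=2$ and $q>4$. For a configuration on a subgraph $G$ of $\Lambda_L$, let $S$
be the sum of the diameters of those open clusters whose diameter is at
least $L^{1/4}$. If $G$ is a square, let $S^\circ$ be the same sum restricted to
the clusters that do not meet $\partial G$.

\begin{lemma}
  \label{lem:S}
  There exists $c_0>0$ such that, for large $L$ and all $t>0$,
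  \begin{equation}
    \label{eq:S0}
    \phi^0_{G,p_c}(S\geq t)\leq e^{-c_0t}\,.
  \end{equation}
  If $G$ is a square of side $n$, then for every $\xi$
  \begin{equation}
    \label{eq:S1}
    \phi^\xi_{G,p_c}(S^\circ\geq t)\leq e^{-c_0t}\,,\qquad
    \phi^\xi_{G,p_c}(S\geq t)\leq q^{4n}e^{-c_0t}\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Under a free measure, given the cluster of a vertex, the rest of the
  graph again carries a free measure, which is dominated by
  $\phi^0_{p_c}$. By \eqref{eq:exp}, the probability that $j$ given vertices
  lie in distinct clusters of diameters $n_1,\ldots,n_j$ is therefore at most
  $\prod_ie^{-2c_0n_i}$, for some $c_0>0$. Hence, for large $L$,
  \begin{displaymath}
    \phi^0_{G,p_c}(S\geq t)\leq e^{-c_0t}\sum_{j\geq1}
    \Big((2L+1)^2\sum_{n\geq L^{1/4}}e^{-c_0n}\Big)^j\leq e^{-c_0t}\,.
  \end{displaymath}
  For the first bound in \eqref{eq:S1}, condition on the clusters that
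  meet $\partial G$. What remains is a free measure. The second bound holds
  because $0\leq k^0-k^\xi\leq4n$.
\end{proof}

By self-duality, the lemma applies to dual clusters as well.

\section{Single defect}

In this section and the next we fix $G=\Lambda_n$, a boundary condition $\xi$ and
an increasing function $F$ of $\omega$, and write $\phi_\p=\phi^\xi_{G,\p}$. Let
$\p^{e,a}$ be obtained from $\p$ by setting $p_e=a$. Define
\begin{equation}
  \label{eq:HI}
  H_e=\phi_{\p^{e,p_c}}(\omega_e)\,,\qquad
  I_e=\frac1v\Cov_{\p^{e,p_c}}(F,\omega_e)\,.
\end{equation}
Neither quantity depends on $p_e$. We have $H_e\in[\kappa,1-\kappa]$ and
\begin{equation}
  \label{eq:I}
  I_e=\frac{H_e(1-H_e)}{v}\big[\phi_{\p^{e,1}}(F)-\phi_{\p^{e,0}}(F)\big]\geq0\,.
\end{equation}
The dependence on a single parameter is explicit.

\begin{lemma}
  For every $a\in[0,1]$,
  \begin{equation}
    \label{eq:single}
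    \phi_{\p^{e,a}}(F)=\phi_{\p^{e,p_c}}(F)+\tau(a,H_e)\,I_e\,.
  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eq:model}, the density of $\phi_{\p^{e,a}}$ with respect to
  $\phi_{\p^{e,p_c}}$ is
  \begin{displaymath}
    \frac{W(a,\omega_e)}{W(a,H_e)}=1+\tau(a,H_e)\,\frac{\omega_e-H_e}{v}\,.
  \end{displaymath}
  Multiplying by $F$ and integrating gives \eqref{eq:single}.
\end{proof}

We next compare $H_e$ with its value in the pure model. Fix $K\geq1$, and
call $e$ interior if $\Lambda_K(e)\subset G$. For $f\neq e$ let $k(e,f)$ be the largest
$k\geq0$ such that $f$ is not an edge of $\Lambda_k(e)$.

\begin{lemma}
  Suppose that $h_0=h_1$. For every interior edge $e$,
  \begin{equation}
    \label{eq:local}
    |H_e-h_c|\leq\Delta_K+C\sum_{f\in\Lambda_K(e),\,f\neq e}\Delta_{k(e,f)}\,|p_f-p_c|\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Suppose that all the parameters in $\Lambda_k(e)$ equal $p_c$. Whatever the
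  other parameters are, the probability that $e$ is open then lies
  between its free and wired values in $\Lambda_k(e)$. This interval has
  length $\Delta_k$ and contains $h_c$.

  Reset all the parameters in $\Lambda_K(e)$ to $p_c$. After that,
  $|H_e-h_c|\leq\Delta_K$. Now restore the $p_f$, $f\neq e$, one at a time, in
  decreasing order of $k(e,f)$. When $f$ is restored, all the parameters
  in $\Lambda_{k(e,f)}(e)$ still equal $p_c$. Apply \eqref{eq:I} and
  \eqref{eq:single} to the edge $f$ and the function $\omega_e$. Together with
  \eqref{eq:taubounds}, they show that $H_e$ changes by at most
  $C|p_f-p_c|\Delta_{k(e,f)}$.
\end{proof}

\section{Two defects}

The right-hand side of \eqref{eq:local} is small on average. We need it
to remain small when the environment is weighted by $I_e$, which could a
priori favor environments with further defects near $e$. To rule this
out, fix $e\neq f$. For $i,j\in\{0,1\}$ let $F_{ij}$ be the value of $\phi_\p(F)$
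when $p_e=i$ and $p_f=j$, and set
\begin{displaymath}
  M_{ef}=F_{11}-F_{00}\,.
\end{displaymath}
This quantity depends on neither $p_e$ nor $p_f$.

\begin{lemma}
  \label{lem:two}
  We always have $I_e\leq CM_{ef}$. If $|p_e-p_c|\leq v/2$ and
  $|p_f-p_c|\leq v/2$, then
  \begin{equation}
    \label{eq:two}
    M_{ef}\leq C(I_e+I_f)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  The first claim follows from \eqref{eq:I} and monotonicity in $p_f$.
  For the second, let $\alpha_i=\phi_{\p^{e,i}}(\omega_f)$, so that
  \begin{displaymath}
    \phi_{\p^{e,i}}(F)=\alpha_iF_{i1}+(1-\alpha_i)F_{i0}\,.
  \end{displaymath}
  We have $c\leq\alpha_0\leq\alpha_1\leq1-c$, and $F_{ij}$ is nondecreasing in both
  indices. Hence
  \begin{displaymath}
    \phi_{\p^{e,1}}(F)-\phi_{\p^{e,0}}(F)\geq
    \alpha_0(F_{11}-F_{01})+(1-\alpha_0)(F_{10}-F_{00})\,.
  \end{displaymath}
  Keeping the first term gives $I_e\geq c(F_{11}-F_{01})$. Exchanging $e$ and
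  $f$ and keeping the second term gives $I_f\geq c(F_{01}-F_{00})$. The sum of
  these two inequalities is \eqref{eq:two}.
\end{proof}

\begin{proposition}
  \label{prop:weighted}
  Suppose that $h_0=h_1$, and that the $p_e$ are independent with
  $\Eb|p_e-p_c|\leq\bar m\leq v/8$ for all $e\in G$. Then
  \begin{equation}
    \label{eq:weighted}
    \sum_{e\ {\rm interior}}\Eb\big(I_e|H_e-h_c|\big)\leq
    (\Delta_K+C\bar m\Sigma_K)\sum_{e\in G}\Eb I_e\,.
  \end{equation}
\end{proposition}
\begin{proof}
  By Markov's inequality, the hypothesis of \eqref{eq:two} holds with
  probability at least $1/2$, and it is independent of $M_{ef}$. Using both
  parts of Lemma \ref{lem:two} we obtain
  \begin{displaymath}
    \Eb\big(I_e|p_f-p_c|\big)\leq C\bar m\,\Eb M_{ef}
    \leq C\bar m\,(\Eb I_e+\Eb I_f)\,.
  \end{displaymath}
  Multiply \eqref{eq:local} by $I_e$, take the expectation and sum over
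  $e$. When either of $e,f$ is fixed, there are at most $C(k+1)^{d-1}$
  choices of the other with $k(e,f)=k$. This gives \eqref{eq:weighted}.
\end{proof}

\section{Error estimates}

\begin{proof}[Proof of Theorem \ref{thm:2}]
  Note that $m^2\leq V\leq m\leq\eta$. Let $A_1,A_2\geq1$ be constants to be chosen
  below, and let $\eta$ be small in terms of them. In particular, assume that
  $A_1\eta\leq1$ and $A_2^2\eta\leq1$. The constants $c,C$ in this proof do not depend
  on $A_1$ or $A_2$. Let $F$ be local and increasing, and take $G=\Lambda_n$ with the
  wired boundary condition. Set
  \begin{equation}
    \label{eq:r}
    r_e=
    \begin{cases}
      \pe+A_1V\eta & e\text{ interior}\,,\\
      \pe+A_2V & \text{otherwise}\,.
    \end{cases}
  \end{equation}
  Since $|\pe-p_c|\leq Cm$, we have $r_e\in(0,1)$ and
  \begin{equation}
    \label{eq:rbounds}
    |r_e-p_c|\leq CA_2m\,,\qquad(r_e-p_c)^2\leq CV\,.
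  \end{equation}

  For $t\in[0,1]$ let $\Eb_t$ be the average over independent parameters
  with laws $(1-t)\nu+t\delta_{r_e}$. The quantity $\Eb_t\phi_\p(F)$ is multilinear
  in these laws, and hence by \eqref{eq:single}
  \begin{equation}
    \label{eq:derivative}
    \frac{d}{dt}\Eb_t\phi_\p(F)=\sum_{e\in G}\Eb_t\Big(I_e
    \Big[\tau(r_e,H_e)-\int\tau(a,H_e)\,d\nu(a)\Big]\Big)\,.
  \end{equation}
  By \eqref{eq:taubounds} and \eqref{eq:rbounds}, replacing $H_e$ by $h_c$
  changes the square bracket by at most $CV|H_e-h_c|$. In view of
  \eqref{eq:peff}, the bracket is therefore at least
  \begin{displaymath}
    c\,(r_e-\pe)-CV|H_e-h_c|\,.
  \end{displaymath}
  On the interior edges we use Proposition \ref{prop:weighted} with
  $\bar m=CA_2m$, and on the others the bound $|H_e-h_c|\leq1$. This yields
  \begin{multline*}
    \frac{d}{dt}\Eb_t\phi_\p(F)\geq V\eta\,(cA_1-CA_2)
    \sum_{e\ {\rm interior}}\Eb_tI_e\\
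    +V\,(cA_2-C-CA_2\eta)\sum_{e\ {\rm not\ interior}}\Eb_tI_e\,.
  \end{multline*}
  Choose first $A_2$, then $A_1$, and then the upper bound on $\eta$, so that
  both coefficients are nonnegative. Comparing $t=0$ with $t=1$ we find,
  for large $n$,
  \begin{displaymath}
    \Eb\,\phi^1_{\Lambda_n,\p}(F)\leq\phi^1_{\Lambda_n,\mathbf r}(F)
    \leq\phi^1_{\Lambda_{n-K},\,\pe+A_1V\eta}(F)\,.
  \end{displaymath}
  Letting $n\to\infty$ proves the upper bound in \eqref{eq:sandwich}. For the
  lower bound we use the free boundary condition and reverse the signs
  of the two corrections in \eqref{eq:r}. The same estimates then show
  that \eqref{eq:derivative} is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} when $h_0=h_1$]
  Let $K=\lceil x^{-1/d}\rceil$ and $\eta_x=x\Sigma_K$. Since $\Delta_k$ decreases to $0$, we have
  \begin{displaymath}
    x\leq\eta_x\,,\qquad\Delta_K\leq d\,\eta_x\,,\qquad\lim_{x\to0}\eta_x=0\,.
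  \end{displaymath}
  For the law \eqref{eq:dilute} with $p-p_c=O(x)$, both $m$ and $V$ are
  $O(x)$, and
  \begin{displaymath}
    \pe=p+x\int\bar\tau\,d\mu+O(x^2)\,.
  \end{displaymath}
  By Theorem \ref{thm:2}, $\Phi^1_\nu$ lies between the pure measures with
  parameters $p+x\int\bar\tau\,d\mu\pm Cx\eta_x$. As $\Phi^1_\nu$ is increasing in $p$, we
  obtain \eqref{eq:main} with an error $O(x\eta_x)$.
\end{proof}

We now verify \eqref{eq:weak}. For the Ising model the coupling with the
spins \cite[\S\,1.4]{gr06} gives
\begin{equation}
  \label{eq:ES}
  h_c=p_c\,\frac{1+\En}2\,,\qquad p_c=\frac{2\tanh\beta_c}{1+\tanh\beta_c}\,.
\end{equation}
For $a=1-e^{-2(\beta_c+y)}$ it follows that
\begin{displaymath}
  \tau(a,h_c)=2(1-p_c)\,\frac{\tanh y}{1+\En\tanh y}\,.
\end{displaymath}
Take $\beta=\beta_c+b\epsilon^2$ and $y=\beta J_e-\beta_c$. Then $m=O(\epsilon)$, $V=O(\epsilon^2)$ and
\begin{displaymath}
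  \pe-p_c=2(1-p_c)(b-\En\beta_c^2)\,\epsilon^2+O(\epsilon^3)\,.
\end{displaymath}
With $K=\lceil\epsilon^{-1/d}\rceil$ we have $\eta\to0$, and \eqref{eq:weak} follows from
\eqref{eq:sandwich}.

\section{Phase coexistence}

From now on $d=2$ and $q>4$. Let $L$ be a large multiple of $32$, let
$\Lambda=\Lambda_L$, and let $E$ be its edge set. All edges outside $\Lambda$ are declared
closed. We write
\begin{displaymath}
  \phi=\phi^0_{\Lambda,p_c}\,,\qquad|\omega|=\sum_{e\in E}\omega_e\,,\qquad
  K=\lfloor L^{1/3}\rfloor\,,\qquad\ell=\lfloor L^{3/5}\rfloor\,.
\end{displaymath}
For $\theta\geq0$ let $\phi_\theta$ be the probability measure proportional to
$e^{\theta|\omega|}\phi$. It is the pure free measure on $\Lambda$ for which
$\ln(p/(1-p))$ exceeds its critical value by $\theta$.

We first attach a phase to each edge. Let $Q_e=\Lambda_{2K}(e)$, and consider
the open circuits and the dual-open circuits that lie in the planar
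region $Q_e\setminus\Lambda_K(e)$ and surround $\Lambda_K(e)$. Circuits of different kinds
cannot cross. If there is no such circuit, set $t_e=*$. Otherwise set
$t_e=1$ if the outermost one is open, and $t_e=0$ if it is dual-open. We
call $t_e$ the type of $e$. It depends only on the edges of $Q_e$ outside
$\Lambda_K(e)$. Put
\begin{displaymath}
  g_e=h_0+(h_1-h_0)\one_{\{t_e=1\}}\,.
\end{displaymath}

\begin{lemma}
  \label{lem:type}
  There are numbers $\epsilon_K\to0$ with the following property. Let $Q_e\subset\Lambda$,
  and let $\F_e$ be the $\sigma$-field generated by $t_e$ and the edges outside
  $Q_e$. Then $\phi(\omega_e\mid\F_e)\in[\kappa,1-\kappa]$, and
  \begin{equation}
    \label{eq:type}
    |\phi(\omega_e\mid\F_e)-g_e|\leq\epsilon_K\quad\text{on }\{t_e\neq*\}\,.
  \end{equation}
\end{lemma}
\begin{proof}
  The first claim follows from \eqref{eq:fe}. If $t_e=1$, condition also on
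  the outermost open circuit and on everything outside it. The law
  inside is the wired measure on a graph containing $\Lambda_K(e)$. The
  probability that $e$ is open therefore lies between $h_1$ and
  $\phi^1_{\Lambda_K(e),p_c}(\omega_e)$, and the latter tends to $h_1$. If $t_e=0$, the
  same argument applies with the free measure.
\end{proof}

Tile the plane by half-open squares of side $\ell$ with corners in $\ell\Z^2$. A
block is the set of edges of $E$ whose base points lie in one such square.
A block is called pure if all its edges satisfy $Q_e\subset\Lambda$ and have the same
type, equal to $0$ or $1$. For $\delta>0$ let $\Gg_\delta$ be the event that
\begin{subequations}
  \label{eq:good}
  \begin{gather}
    \label{eq:gooda}
    \text{at most $\delta L^2$ edges belong to blocks that are not pure}\,,\\
    \label{eq:goodb}
    \Big||\omega|-\sum_{e\in E}g_e\Big|\leq2\delta L^2\,.
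  \end{gather}
\end{subequations}

\begin{proposition}
  \label{prop:super}
  For every $\delta>0$,
  \begin{equation}
    \label{eq:super}
    \lim_{L\to\infty}\frac1L\ln\phi(\Gg_\delta^c)=-\infty\,.
  \end{equation}
\end{proposition}
\begin{proof}
  The probability that \eqref{eq:gooda} fails is bounded in Lemma
  \ref{lem:blocks}. For $Q_e\subset\Lambda$ set $Y_e=(\omega_e-g_e)\one_{\{t_e\neq*\}}$. The
  edges with $t_e=*$ or $Q_e\not\subset\Lambda$ belong to blocks that are not pure. It is
  therefore enough to bound the probability that $|\sum_eY_e|>\delta L^2$.

  Sort the edges by their direction and by their base point modulo $4K+1$.
  This gives at most $50K^2$ classes, each with at most $L^2/K^2$ elements,
  and within a class the squares $Q_e$ are disjoint. The variable $Y_e$
  depends only on the edges of $Q_e$ and is bounded by $1$. By
  \eqref{eq:type}, its mean given the edges outside $Q_e$ is at most $\epsilon_K$
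  in absolute value. Once $\epsilon_K\leq\delta/100$, the Azuma--Hoeffding inequality
  in each class gives
  \begin{displaymath}
    \phi\Big(\Big|\sum_eY_e\Big|>\delta L^2\Big)\leq100K^2e^{-c\delta^2L^2/K^2}\,.
  \end{displaymath}
  As $L^2/K^2\geq L^{4/3}$, \eqref{eq:super} follows.
\end{proof}

We next show that a shift $\theta$ of order $1/L$ overcomes the free boundary
condition. Let $\A$ be the event that $\Lambda_{L/4}$ contains a dual-open path of
diameter at least $L/8$. Call a set $Y$ of edges sparse if its base points
are at mutual distance at least $100K$. Let $\A_Y$ be the event that $\A$ occurs
after all the edges of $\bigcup_{e\in Y}Q_e$ have been closed. The event $\A_Y$ is
decreasing, contains $\A$, and depends only on the edges of $\Lambda_{L/4}$ outside
these squares.

\begin{lemma}
  \label{lem:field}
  There exist $M,c_1>0$ such that, for large $L$, every $\theta\geq M/L$ and every
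  sparse $Y$,
  \begin{equation}
    \label{eq:field}
    \phi_\theta(\A_Y)\leq e^{-c_1L}\,.
  \end{equation}
\end{lemma}
\begin{proof}
  {\em Step 1:} Let $\Cg$ be the event that an open circuit surrounds
  $\Lambda_{L/4}$. We show that for all $\theta\geq0$
  \begin{equation}
    \label{eq:step1}
    \phi_\theta(\A_Y\cap\Cg)\leq e^{-c_0L/10}\,.
  \end{equation}

  Condition on the outermost such circuit. The law inside is wired, and
  by monotonicity we may take $\theta=0$. The dual configuration inside then
  has a free critical law. Let $S^*$ be the sum in Lemma \ref{lem:S}, formed
  with its clusters.

  Suppose that $\A_Y$ occurs. Then two dual vertices at distance at least
  $L/8$ are joined by a chain $C_0,Q_{e_1},C_1,\ldots,Q_{e_j},C_j$. Here $j\geq0$,
  $e_i\in Y$, the $C_i$ are dual clusters meeting $\Lambda_{L/4}$, and consecutive
  members of the chain are within distance $1/2$ of each other. In a
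  shortest chain all the members are distinct. Since $Y$ is sparse,
  $\diam C_i\geq90K$ for $0<i<j$, so that $90K(j-1)\leq S^*$. Consequently,
  \begin{displaymath}
    \frac L8\leq\sum_{i=0}^j\diam C_i+5Kj\leq
    S^*+2L^{1/4}+5K+\frac{S^*}{18}\,.
  \end{displaymath}
  Thus $S^*\geq L/10$, and \eqref{eq:step1} follows from \eqref{eq:S0}.

  \medskip
  {\em Step 2:} Let $N$ be the number of $e\in E$ with $t_e\neq1$. We show that
  for some $\delta_0>0$ and all $\theta\geq0$
  \begin{equation}
    \label{eq:step2}
    \phi_\theta\big(\A_Y\cap\{N\leq\delta_0L^2\}\big)\leq e^{-c_0L/20}\,.
  \end{equation}

  If $N\leq\delta_0L^2$, then for some integer $k\in[L/2,3L/4]$ at most $4\delta_0L$ of the
  edges along $\partial\Lambda_k$ have $t_e\neq1$. Open these edges. This does not affect
  $\A_Y$. Every other edge $e$ along $\partial\Lambda_k$ is surrounded by an open circuit
  in $Q_e$. Hence no dual-open path leads from a face adjacent to $\Lambda_{L/4}$ to
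  the outside of $\Lambda$, and the new configuration belongs to $\Cg$. Summing over
  $k$ and over the set of opened edges, we bound the left-hand side of
  \eqref{eq:step2} by
  \begin{displaymath}
    L\sum_{j\leq4\delta_0L}\binom{8L}{j}\kappa^{-j}\,\phi_\theta(\A_Y\cap\Cg)\,.
  \end{displaymath}
  For small $\delta_0$, \eqref{eq:step2} now follows from \eqref{eq:step1}.

  \medskip
  {\em Step 3:} We bound $\phi_\theta(N>\delta_0L^2)$ for $\theta=M/L$.

  With $\phi$-probability at least $\kappa^{8L}$, all the edges along $\partial\Lambda$ are open.
  Given this event, each edge is open with probability at least $h_1$. By
  Jensen's inequality,
  \begin{displaymath}
    \phi\big(e^{\theta|\omega|}\big)\geq\kappa^{8L}e^{\theta h_1|E|}\,.
  \end{displaymath}
  Let $\delta=(h_1-h_0)\delta_0/4$. On $\Gg_\delta\cap\{N>\delta_0L^2\}$ we have
  $|\omega|\leq h_1|E|-2\delta L^2$, by \eqref{eq:goodb}. Hence
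  \begin{displaymath}
    \phi_\theta(N>\delta_0L^2)\leq\kappa^{-8L}e^{-2\delta ML}+e^{M|E|/L}\phi(\Gg_\delta^c)\,.
  \end{displaymath}
  Fix $M$ so large that the first term is at most $e^{-L}$. By
  \eqref{eq:super}, so is the second for large $L$. Together with
  \eqref{eq:step2} this proves \eqref{eq:field} for $\theta=M/L$, and by
  monotonicity for all larger $\theta$.
\end{proof}

\section{Effective medium}

We now show that on the scale $1/x$ the defects act as a uniform shift of
the parameter. Since $\tau=v\,\partial_h\ln W$, we have
\begin{equation}
  \label{eq:lambda}
  \lambda(a):=\frac{\bar\tau(a)}{v}=\frac{\ln W(a,h_1)-\ln W(a,h_0)}{h_1-h_0}\,.
\end{equation}
This function is bounded on $[0,1]$. Let $\bar\lambda=\int\lambda\,d\mu$, and parametrize $p$
in \eqref{eq:dilute} by
\begin{equation}
  \label{eq:s}
  \ln\frac{p}{1-p}=\ln\frac{p_c}{1-p_c}+sx\,.
\end{equation}

\begin{proposition}
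  \label{prop:criterion}
  Fix $u>0$. Let $s=u-\bar\lambda$, and let $L$ be the least multiple of $32$
  exceeding $M/(ux)$. Then, uniformly in $\mu$,
  \begin{equation}
    \label{eq:criterion}
    \lim_{x\to0}\Eb\,\phi^0_{\Lambda,\p}(\A)=0\,.
  \end{equation}
\end{proposition}
\begin{proof}
  In this proof the constants may depend on $u$, but not on $\mu$ or $\delta$. Note
  that $x\leq C/L$.

  \medskip
  {\em Step 1:} Typical environments.

  Let $D\subset E$ be the set of defects. Let $Y$ be the set of those $e\in D$ for
  which $Q_e\subset\Lambda$ and no other element of $D$ has its base point within
  distance $100K$ of that of $e$. Then $Y$ is sparse. Set
  \begin{displaymath}
    R=|D\setminus Y|+\sum_B\bigg(\Big||D\cap B|-x|B|\Big|+
    \Big|\sum_{e\in D\cap B}\lambda(p_e)-x|B|\bar\lambda\Big|\bigg)\,,
  \end{displaymath}
  where the sum runs over the blocks. Each of the two differences is a sum
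  of independent centered variables, with total variance at most $Cx\ell^2$.
  Hence
  \begin{displaymath}
    \Eb R\leq C(x^2K^2L^2+xKL)+C\frac{L^2}{\ell^2}(x\ell^2)^{1/2}\leq CL^{9/10}\,.
  \end{displaymath}
  Thus $R\leq L^{19/20}$ with probability tending to $1$. We fix an environment
  with this property, and note that then $|D|\leq CL$. All the error terms
  below are uniform over such environments.

  \medskip
  {\em Step 2:} Integrating out the defects.

  The density of $\phi^0_{\Lambda,\p}$ with respect to $\phi$ is proportional to
  \begin{displaymath}
    \Pi=\exp\Big(sx\sum_{e\in E\setminus D}\omega_e\Big)\prod_{e\in D}W(p_e,\omega_e)\,.
  \end{displaymath}
  Let $\Qg$ be the set of edges of the disjoint squares $Q_e$, $e\in Y$, and put
  \begin{displaymath}
    \Pi'=\exp\Big(sx\sum_{e\in E\setminus\Qg}\omega_e\Big)\prod_{e\in Y}W(p_e,\omega_e)\,.
  \end{displaymath}
  Both exponents differ from $sx|\omega|$ by at most $CxLK^2=o(L)$. A factor
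  $W(p_e,\omega_e)$ with $e\in D\setminus Y$ is at most $C$, and its mean given the other
  edges is at least $\kappa$, by \eqref{eq:fe} and \eqref{eq:taubounds}. No
  other factor of $\Pi$ depends on this $\omega_e$. Since $|D\setminus Y|=o(L)$, we obtain
  \begin{displaymath}
    \Pi\leq e^{o(L)}\Pi'\,,\qquad\phi(\Pi)\geq e^{-o(L)}\phi(\Pi')\,.
  \end{displaymath}
  Let $\F$ be generated by the edges outside $\Qg$ and the types $t_e$, $e\in Y$, and
  let $\tilde\Pi=\phi(\Pi'\mid\F)$. As $\A\subset\A_Y$ and $\A_Y\in\F$,
  \begin{equation}
    \label{eq:ratio}
    \phi^0_{\Lambda,\p}(\A)\leq e^{o(L)}\,
    \frac{\phi(\one_{\A_Y}\tilde\Pi)}{\phi(\tilde\Pi)}\,.
  \end{equation}

  For $e\in Y$ the $\sigma$-field $\F_e$ of Lemma \ref{lem:type} contains $\F$, and
  every factor of $\Pi'$ except $W(p_e,\omega_e)$ is $\F_e$-measurable. Since $W$ is
  affine in its second argument, that lemma gives
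  \begin{displaymath}
    \Big|\ln\phi\big(W(p_e,\omega_e)\mid\F_e\big)-\ln W(p_e,g_e)\Big|\leq
    C\big(\epsilon_K+\one_{\{t_e=*\}}\big)\,.
  \end{displaymath}
  The resulting upper and lower bounds are $\F$-measurable, so we may
  integrate the factors one at a time. Moreover $g_e\in\{h_0,h_1\}$, and hence by
  \eqref{eq:lambda}
  \begin{displaymath}
    \ln W(p_e,g_e)=\ln W(p_e,h_0)+\lambda(p_e)(g_e-h_0)\,.
  \end{displaymath}
  We conclude that
  \begin{equation}
    \label{eq:Pi}
    \ln\tilde\Pi=\zeta+sx|\omega|+\sum_{e\in Y}\lambda(p_e)g_e+O(N_*)+o(L)\,,
  \end{equation}
  where $\zeta$ does not depend on $\omega$, and $N_*$ is the number of $e\in Y$ with
  $t_e=*$.

  \medskip
  {\em Step 3:} Replacement by a uniform shift.

  On $\Gg_\delta$, the blocks that are not pure contain at most $x\delta L^2+R$ defects.
  This also bounds $N_*$. On a pure block $g_e$ is constant. By the definition
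  of $R$, and then by \eqref{eq:goodb}, we have on $\Gg_\delta$ and for large $L$
  \begin{displaymath}
    \sum_{e\in Y}\lambda(p_e)g_e=x\bar\lambda\sum_{e\in E}g_e+O(x\delta L^2+R)
    =x\bar\lambda|\omega|+O(\delta L)\,.
  \end{displaymath}
  Since $s+\bar\lambda=u$, \eqref{eq:Pi} shows that $|\ln\tilde\Pi-\zeta-ux|\omega||$ is at most
  $C\delta L$ on $\Gg_\delta$, and at most $CL$ everywhere. Substituting in
  \eqref{eq:ratio} yields
  \begin{displaymath}
    \phi^0_{\Lambda,\p}(\A)\leq
    \frac{e^{C\delta L}\phi_{ux}(\A_Y)+e^{CL}\phi_{ux}(\Gg_\delta^c)}{\phi_{ux}(\Gg_\delta)}\,.
  \end{displaymath}
  Choose $\delta<1$ with $C\delta\leq c_1/2$. As $ux\geq M/L$, Lemma \ref{lem:field} bounds
  the first term of the numerator by $e^{-c_1L/2}$. Finally,
  $\phi_{ux}(\Gg_\delta^c)\leq e^{CL}\phi(\Gg_\delta^c)$. By \eqref{eq:super} the second term
  therefore tends to $0$ and the denominator tends to $1$. This proves
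  \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1} when $d=2$ and $q>4$]
  Let $u$, $s$ and $L$ be as in Proposition \ref{prop:criterion}, and let
  $\rho=\Eb\,\phi^0_{\Lambda,\p}(\A)$. Call $z\in\Z^2$ bad if the translate of $\A$ by $Lz/16$
  occurs. For $j$ sites at mutual distance greater than $32$, the
  corresponding translates of $\Lambda$ are disjoint and carry independent
  environments. Since $\A$ is decreasing, its conditional probability is
  largest under the free boundary condition. The $\Phi^0_\nu$-probability that
  all $j$ sites are bad is therefore at most $\rho^j$.

  If a dual-open path has diameter at least $L$, then every $z$ such that
  $Lz/16$ lies within distance $L/32$ of the path is bad. A dual-open path from
  a face at the origin to distance $nL$ thus produces $n$ distinct bad sites,
  starting at $0$, with consecutive sites at distance $1$. At least $n/65^2$ of
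  them are at mutual distance greater than $32$. The probability of such a
  path is hence at most $(8\rho^{1/65^2})^n$. By \eqref{eq:criterion}, dual
  connection probabilities under $\Phi^0_\nu$ decay exponentially when $x$ is small.
  The probability that a dual-open circuit surrounds $\Lambda_n$ then tends to $0$,
  so there is an infinite open cluster. By translation invariance and
  monotonicity,
  \begin{equation}
    \label{eq:upper}
    \Phi^1_\nu(0\leftrightarrow\infty)>0\qquad\text{for }s=-\bar\lambda+u\,.
  \end{equation}

  For the opposite bound we use duality. The map \eqref{eq:dual} changes
  the sign of $s$ in \eqref{eq:s}. Moreover, $W(a^*,h)$ is a multiple of
  $W(a,1-h)$, with a factor independent of $h$. By \eqref{eq:sum} and
  \eqref{eq:lambda} it follows that $\lambda(a^*)=-\lambda(a)$. For $s=-\bar\lambda-u$, the
  preceding argument therefore applies to the dual model, and shows that
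  connection probabilities under $\Phi^1_\nu$ decay exponentially. Hence
  \begin{equation}
    \label{eq:lower}
    \Phi^1_\nu(0\leftrightarrow\infty)=0\qquad\text{for }s=-\bar\lambda-u\,.
  \end{equation}
  By \eqref{eq:s}, $p=p_c+vsx+O(x^2)$. Since $u>0$ is arbitrary and
  $v\bar\lambda=\int\bar\tau\,d\mu$, \eqref{eq:upper} and \eqref{eq:lower} give
  \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
  We have $\tau(0,h)=-v/(1-h)$. With $\mu=\delta_0$ and $p=1-e^{-\beta}$, Theorem
  \ref{thm:1} shows that the slope of $\beta_c(x)$ at $x=0$ equals
  \begin{displaymath}
    \frac{p_c}{1-h_c}\qquad\text{or}\qquad
    \frac{p_c}{h_1-h_0}\ln\frac{1-h_0}{1-h_1}\,,
  \end{displaymath}
  according as the transition is continuous or not. Together with
  \eqref{eq:sum} this gives \eqref{eq:potts}. In the Ising normalization
  the first expression is halved, and \eqref{eq:ES} turns it into
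  \eqref{eq:harris}.
\end{proof}

\appendix

\section{Interface properties}
\label{app:A}

We keep the notation of \S\,6. Tile the plane by squares of side $1/2$
centered at the vertices, the edge midpoints and the face centers of
$\Z^2$. Color black the squares at the vertices and at the open edges, and
color the others white. Black components correspond to open clusters and
white components to dual clusters, and corresponding diameters differ by
at most $1$. At each corner of the tiling a black vertex square lies
opposite a white face square. The boundary between the colors is therefore
a disjoint union of simple closed polygons, which we call loops.

A lattice square is a closed square with corners in $\Z^2$ and sides
parallel to the axes. The intersection of the loops with such a square
consists of whole loops and of arcs with both ends on its boundary. We
call these arcs crosscuts.

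\begin{lemma}
  \label{lem:regular}
  There are positive integers $N_0$ and $R_0$, depending only on $q$, such that
  the following holds for large $L$. Let $P$ be a lattice square of side
  $n\geq\ell$, let $P'$ and $P''$ be the concentric squares of sides $3n$ and $5n$, and
  suppose that $P''\subset\Lambda$. Given any configuration outside $P''$, with
  conditional $\phi$-probability at least $1-e^{-cK}$:
  \begin{enumerate}
  \item[(i)] $P'$ contains no loop of diameter at least $K/2$;
  \item[(ii)] $P'$ has at most $N_0$ crosscuts of diameter at least $n/2$;
  \item[(iii)] for every lattice square $Q\subset P'$ of side $r\geq K$, every arc of
    a loop that lies in $P'$ and has both ends in $Q$ stays within distance
    $R_0r$ of $Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If (i) fails, the component adjacent to the loop from the inside gives an
  open or a dual cluster of diameter at least $K/3$ contained in $P'$. By the
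  first bound in \eqref{eq:S1}, applied in $P''$, this has probability at most
  $2e^{-c_0K/3}$.

  A crosscut of diameter at least $n/2$ has a black component of $P'$ on one
  side and a white one on the other, both of diameter at least $n/2$. It
  separates these two components in $P'$. Since distinct crosscuts are
  disjoint, no other crosscut can be adjacent to both. Apply the second
  bound in \eqref{eq:S1} in $P'$, with $t$ a large multiple of $n$. Outside an
  event of probability $2e^{-n}$, the number of such components of each color
  is at most a constant $N_1$. This gives (ii) with $N_0=N_1^2$.

  Suppose that (iii) fails for a given $Q$. Then there is an arc $\Gamma\subset P'$ that
  meets $Q$ only at its two ends and reaches distance $R_0r$ from $Q$. Together
  with a part of $\partial Q$ it bounds a domain $U\subset P'\setminus Q$, and the side of $\Gamma$
  facing $U$ has a single color. If this color is black, close all the edges
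  with exactly one endpoint in $Q$. If it is white, open all the edges along
  $\partial Q$. In either case we have prescribed at most $4r+4$ edges, and have
  enclosed $Q$ by a ring of the opposite color.

  Take a subarc of $\Gamma$ of diameter at least $R_0r-1$ that keeps distance at
  least $1$ from $Q$. The colors along it have not changed. In the new
  configuration, the component adjacent to it on the side of $U$ can cross
  neither $\Gamma$ nor the ring, and so it is confined to $U$. We thus obtain an
  open or a dual cluster of diameter at least $R_0r-2$ contained in $P'$. By
  \eqref{eq:fe} and the first bound in \eqref{eq:S1}, the probability that
  (iii) fails for $Q$ is at most
  \begin{displaymath}
    2\kappa^{-4r-4}e^{-c_0(R_0r-2)}\leq e^{-r}\,,
  \end{displaymath}
  provided $R_0$ is large. There are at most $CL^3$ choices of $Q$, and $r\geq K$.
\end{proof}

We call $P$ regular if (i)--(iii) hold. This event depends only on the edges
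of $P'$. Set $b=4R_0+7$.

\begin{lemma}
  \label{lem:porous}
  Let $P$ be regular, and let $T\subset P'$ be a lattice square of side $br$, where
  $r\geq K$ is an integer. Divide $T$ into $b^2$ closed squares of side $r$. Then
  every crosscut of $P'$ misses at least one of them.
\end{lemma}
\begin{proof}
  Suppose that a crosscut meets all of them, and let $z$ be one of its points
  in the central square. The point $z$ divides the crosscut into two halves.
  Each half runs to $\partial P'$, and hence meets the ring of small squares along
  $\partial T$. Every square of this ring meets at least one half. Therefore some
  two equal or adjacent squares of the ring contain a point of each half.
  These two points lie in a lattice square $Q\subset T$ of side $2r$ that touches
  $\partial T$. The arc between them passes through $z$, whose distance from $Q$ is at
  least $(b-5)r/2>2R_0r$. This contradicts (iii).
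\end{proof}

\begin{lemma}
  \label{lem:blocks}
  For every $\delta>0$ there exists $c(\delta)>0$ such that, for large $L$, the
  $\phi$-probability that \eqref{eq:gooda} fails is at most
  $\exp(-c(\delta)L^{17/15})$.
\end{lemma}
\begin{proof}
  Fix $k$ such that $648N_0(1-b^{-2})^k\leq\delta/3$, and let $n=b^k\ell$. Consider the
  squares $P$ of side $n$ with corners in $n\Z^2$ and $P''\subset\Lambda$. There are at most
  $4L^2/n^2$ of them, and their blocks contain all but $O(nL)=o(L^2)$ edges of
  $E$.

  Let $B$ be a block of such a square $P$, and suppose that $B$ is not pure. We
  claim that a loop of diameter at least $K/2$ passes within distance $3K$ of
  the square of $B$. If $t_e=*$ for some $e\in B$, then by planar duality the
  annulus $Q_e\setminus\Lambda_K(e)$ is crossed both by an open and by a dual-open path.
  Otherwise $B$ contains edges of both types $0$ and $1$, which provide an open
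  and a dual-open circuit. In both cases the $3K$-neighborhood of the square
  of $B$ contains a black and a white connected set, each of diameter at
  least $K/2$. A generic segment joining them crosses the loops an odd number
  of times, and hence crosses some loop an odd number of times. That loop
  surrounds one of the two sets, which proves the claim.

  Now let $P$ be regular. By (i), the loop just found leaves $P'$. Since $3K<\ell$,
  the square of $B$ or one of its eight neighbors then meets a crosscut of
  $P'$ of diameter at least $n/2$. Apply Lemma \ref{lem:porous} on $k$ successive
  scales, in each of the nine squares of side $n$ that make up $P'$. It shows
  that a crosscut meets at most $9(b^2-1)^k$ of the squares of side $\ell$ in $P'$.
  By (ii), at most $81N_0(b^2-1)^k$ blocks of $P$ are not pure. As a block has at
  most $2\ell^2$ edges, all the regular squares together contribute at most
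  \begin{displaymath}
    \frac{4L^2}{n^2}\cdot81N_0(b^2-1)^k\cdot2\ell^2\leq\frac{\delta L^2}{3}
  \end{displaymath}
  edges to the count in \eqref{eq:gooda}.

  Hence, for large $L$, \eqref{eq:gooda} can fail only if at least
  $\delta L^2/(6n^2)$ of the squares $P$ are not regular. Divide the squares into $36$
  classes, within each of which the $P''$ are disjoint. By Lemma
  \ref{lem:regular}, $j$ given squares of one class all fail to be regular with
  probability at most $e^{-cKj}$. The probability that \eqref{eq:gooda} fails is
  therefore at most
  \begin{displaymath}
    2^{4L^2/n^2}\exp\Big(-\frac{c\,\delta KL^2}{216\,n^2}\Big)\,.
  \end{displaymath}
  Since $K\to\infty$ and $KL^2/\ell^2\geq L^{17/15}/2$, the lemma follows.
\end{proof}

\end{document}
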